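\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,times}

\parskip=\medskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Notation}[Thm]{Notation}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Exp}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\lft}{left}
\DeclareMathOperator{\rgt}{right}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cyc}{cyc}
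\DeclareMathOperator{\pa}{path}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\drp}{drop}
\DeclareMathOperator{\sor}{sor}
\DeclareMathOperator{\st}{st}

\allowdisplaybreaks[1]

\title[Product formulas on weighted posets]{Product formulas on weighted posets, Meixner Wick products, and the $q$-Poisson process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Anshelevich's product formula on posets to posets with a weighted zeta function. This gives a cancellation-free product formula for the free Meixner Wick products, and inversion and product formulas for the $q$-Meixner Wick products. In particular we obtain a correct product formula for the $q$-Poisson process. Up to an explicit factor, the permanent of any zero-one matrix occurs as a coefficient in this formula, so the coefficients are $\#P$-hard to compute for rational $q \neq 0, \pm 1$. In one variable the signs disappear: for all values of the parameters, we expand products of Al-Salam--Chihara polynomials as sums over incomplete derangements.
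\end{abstract}

\maketitle

\section{Introduction}

Fix a complex algebra $\mc{M}$ with a linear functional $\Exp{\cdot}$. Write $\Gamma(\mc{M})$ for the tensor algebra of $\mc{M}$, viewed as the algebra of polynomials in non-commuting symbols $X(a)$ which depend linearly on $a \in \mc{M}$. No involution will be needed. By \emph{Wick products} we mean linear maps $W : \mc{M}^{\otimes n} \rightarrow \Gamma(\mc{M})$ such that $W(a_1 \otimes \ldots \otimes a_n)$ equals $X(a_1) \ldots X(a_n)$ plus terms of lower degree. A \emph{product formula} writes a product $W(\mb{a}_1) \ldots W(\mb{a}_k)$ as a linear combination of Wick products.

Anshelevich \cite{Ans} derived product formulas for five families of Wick products from one theorem on posets, whose proof follows an argument of Rota and Wallstrom \cite{RW}. That theorem needs all the coefficients in the expansion of monomials to equal one, and the product formulas it gives have coefficients zero and one. Three families considered in \cite{Ans} were left without a product formula.
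\begin{itemize}
\item
For the free Meixner Wick products, Section~4 of \cite{Ans} has an inversion formula, but no governing poset was found.
\item
For the $q$-deformation of the Laguerre and Meixner Wick products proposed in Section~3 of \cite{Ans}, both the inversion and the product formulas were left open.
\item
For the $q$-Poisson process, Section~5 of \cite{Ans} refutes the product formula stated in \cite{AnsAppell}, without replacing it.
\end{itemize}
We give product formulas in all three cases, for any number of factors.

Our starting point is Theorem~\ref{Thm:Poset}, which allows arbitrary weights and drops the main order-theoretic hypothesis of \cite{Ans}. Its proof is short, and most of the work goes into evaluating the resulting coefficients. The free Meixner family is governed by the incomplete non-crossing partitions, with a weight which is multiplicative over blocks. For every weight of this kind, the coefficients in the product formula also factor over blocks (Theorem~\ref{Thm:Free}). In the free Meixner case they are polynomials in the parameters with non-negative integer coefficients.

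The $q$-Meixner family is governed by a weighted poset of words. We compute its M\"obius function and obtain inversion and product formulas (Theorem~\ref{Thm:q}). For the $q$-Poisson process, the result is the expected sum over inhomogeneous partitions, plus explicit corrections divisible by $q(1-q)$. These corrections are alternating sums, and there is an obstruction to simplifying them: they encode all permanents of zero-one matrices (Theorem~\ref{Thm:Permanent}).

For $\mc{M} = \mathbb{C}$, the $q$-Meixner Wick products are the Al-Salam--Chihara polynomials. Combinatorial interpretations of their linearization coefficients are known for $q = 1$ \cite{FZ,KZ}, for the $q$-Hermite polynomials \cite{ISV}, for the $q$-Charlier polynomials \cite{AnsAppell,KiSZ}, and for the $q$-Laguerre polynomials with parameter $\alpha = 0$ \cite{KaSZ,HKOY}. For the $q$-Laguerre polynomials with integer $\alpha \geq 0$, Pan and Zeng \cite{PZ} proved that the linearization coefficients are polynomials with non-negative coefficients. Theorem~\ref{Thm:ASC} gives one interpretation valid for the whole family, which we have not found in the literature.

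Section~\ref{Sec:Posets} contains the general theorem and the two posets to which it is applied. Sections~\ref{Sec:Free} and \ref{Sec:q} treat the free Meixner and the $q$-Meixner Wick products. Permanents appear in Section~\ref{Sec:Permanents}, and polynomials in one variable in Section~\ref{Sec:ASC}.

\section{Linearization on weighted posets}
\label{Sec:Posets}

\begin{Notation}
Fix $s(1), \ldots, s(k) \geq 1$ with sum $n$, and split $[n] = \set{1, \ldots, n}$ into consecutive intervals $J_1, \ldots, J_k$ of these lengths. Given $a_1, \ldots, a_n \in \mc{M}$, put $\mb{a}_i = \bigotimes_{j \in J_i} a_j$. We use the convention $0^0 = 1$.

A \emph{weighted poset} is a finite poset with a least element $\hat{0}$, together with a complex matrix $\zeta$ such that $\zeta(\sigma, \sigma) = 1$, and $\zeta(\sigma, \tau) = 0$ unless $\sigma \leq \tau$. Its \emph{M\"obius function} is the inverse matrix $\mu$. The poset is \emph{unweighted} if $\zeta(\sigma, \tau) = 1$ whenever $\sigma \leq \tau$.
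\end{Notation}

\begin{Thm}
\label{Thm:Poset}
Let $(\Pi_i)_{i \geq 1}$ be weighted posets. Let $\iota$ be an isomorphism of $\Pi_{s(1)} \times \ldots \times \Pi_{s(k)}$ onto a lower order ideal $I$ of $\Pi_n$, such that
\[
\zeta(\iota(\sigma_1, \ldots, \sigma_k), \iota(\tau_1, \ldots, \tau_k)) = \prod_{i=1}^k \zeta(\sigma_i, \tau_i).
\]
Let $G$ be a function on $\coprod \Pi_i$ with values in a complex algebra, and put $F(\sigma) = \sum_\tau \zeta(\sigma, \tau) G(\tau)$. Assume that $F(\sigma_1) \ldots F(\sigma_k) = F(\iota(\sigma_1, \ldots, \sigma_k))$. Then
\begin{equation}
\label{Eq:c}
G(\hat{0}_{s(1)}) \ldots G(\hat{0}_{s(k)}) = \sum_{\tau \in \Pi_n} c(\tau) G(\tau), \qquad
c(\tau) = \sum_{\sigma \in I} \mu(\hat{0}, \sigma) \zeta(\sigma, \tau).
\end{equation}
The coefficients have the following properties.
\begin{enumerate}
\item[(a)]
$c(\tau) = 0$ if and only if, as a function on $I$, $\zeta(\cdot, \tau)$ is a linear combination of the functions $\zeta(\cdot, \rho)$ with $\rho \in I \setminus \{\hat{0}\}$.
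\item[(b)]
Suppose some $\rho \in I$ satisfies $\zeta(\sigma, \tau) = \zeta(\sigma, \rho) \zeta(\rho, \tau)$ for all $\sigma \in I$. Then $c(\tau) = \zeta(\hat{0}, \tau)$ if $\rho = \hat{0}$, and $c(\tau) = 0$ otherwise.
\item[(c)]
In the unweighted case, $1 - c(\tau)$ is the Euler characteristic of the order complex of $\{\sigma \in I : \hat{0} < \sigma \leq \tau\}$.
\end{enumerate}
\end{Thm}

\begin{proof}
Since $I$ is a lower ideal, the restrictions of $\mu$ and $\zeta$ to $I \times I$ are inverse to each other. The restriction of $\zeta$ is a tensor product of matrices, so $\mu(\hat{0}, \iota(\sigma_1, \ldots, \sigma_k)) = \prod_i \mu(\hat{0}, \sigma_i)$. Therefore
\[
\prod_{i=1}^k G(\hat{0}_{s(i)})
= \prod_{i=1}^k \sum_{\sigma_i \in \Pi_{s(i)}} \mu(\hat{0}, \sigma_i) F(\sigma_i)
= \sum_{\sigma \in I} \mu(\hat{0}, \sigma) F(\sigma),
\]
and expanding $F(\sigma)$ gives \eqref{Eq:c}. The functions $\zeta(\cdot, \rho)$, $\rho \in I$, form a basis for the functions on $I$. The functional $f \mapsto \sum_{\sigma \in I} \mu(\hat{0}, \sigma) f(\sigma)$ extracts the coordinate with index $\hat{0}$ in this basis. This proves (a) and (b). In the unweighted case, the expansion $\mu = \sum_j (1 - \zeta)^j$ shows that $\mu(\hat{0}, \sigma)$ is the sum of $(-1)^j$ over the chains $\hat{0} < \sigma_1 < \ldots < \sigma_j = \sigma$ (Philip Hall's formula). Summing over $\sigma \in I$ with $\sigma \leq \tau$ gives (c).
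\end{proof}

\begin{Remark}
Theorem~2 of \cite{Ans} is the case where the posets are unweighted and every set $\set{\sigma \in I : \sigma \leq \tau}$ has a greatest element. Its conclusion is part (b), with $\rho$ equal to that element.
\end{Remark}

\begin{Defn}
An \emph{incomplete partition} is a set partition with each block marked \emph{open} or \emph{closed}. As in \cite{Ans}, $\mc{INC}(n)$ consists of the non-crossing incomplete partitions of $[n]$ in which no open block lies between two elements of another block. Here $\sigma \leq \tau$ if every closed block of $\sigma$ is a closed block of $\tau$, and the other blocks of $\tau$ are unions of open blocks of $\sigma$. We regard the blocks as increasing words.

An element of $\mc{IW}(n)$ is a set of non-empty words, also called blocks, which together use each letter of $[n]$ exactly once, with each word marked open or closed. Its order is defined in the same way, with unions replaced by concatenations in any order.

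In both posets, $\hat{0}$ consists of $n$ open singletons. We write $\abs{\sigma}$ for the number of blocks of $\sigma$, and $\cl(\sigma)$ for the number of closed blocks. Blocks are always listed in the order of their smallest letters. If $\sigma \leq \tau$ and $V_1, \ldots, V_p$ are the open blocks of $\sigma$, the \emph{quotient} $\tau/\sigma$ is obtained from $\tau$ by discarding the closed blocks of $\sigma$ and replacing each $V_j$ with the letter $j$.

For a word $B = j_1 \ldots j_r$ put $a_B = a_{j_1} \ldots a_{j_r}$. Given Wick products $W$, put
\begin{align*}
F(\sigma) & = \Bigl( \prod_{B \text{ closed}} \Exp{a_B} \Bigr) X(a_{V_1}) \ldots X(a_{V_p}), \\
G(\sigma) & = \Bigl( \prod_{B \text{ closed}} \Exp{a_B} \Bigr) W(a_{V_1} \otimes \ldots \otimes a_{V_p}).
\end{align*}
Finally, $\iota$ will be juxtaposition, so that $I$ consists of those $\sigma$ each of whose blocks lies in a single $J_i$.
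\end{Defn}

\begin{Lemma}
\label{Lemma:Setup}
Let $(\Pi_n)$ be either of these families. Let $\wt$ be a function on it which is multiplicative under juxtaposition, and equals $1$ at $\hat{0}$ and at the empty partition. Suppose that for all $n$ and all arguments,
\begin{equation}
\label{Eq:Monomial}
X(a_1) \ldots X(a_n) = \sum_{\tau \in \Pi_n} \wt(\tau) G(\tau).
\end{equation}
Then Theorem~\ref{Thm:Poset} applies with $\zeta(\sigma, \tau) = \wt(\tau/\sigma)$ for $\sigma \leq \tau$, and gives
\begin{equation}
\label{Eq:Product}
W(\mb{a}_1) \ldots W(\mb{a}_k) = \sum_{\tau \in \Pi_n} c(\tau) G(\tau).
\end{equation}
\end{Lemma}

\begin{proof}
The map $\tau \mapsto \tau/\sigma$ is a bijection from $\set{\tau : \tau \geq \sigma}$ onto $\Pi_p$, and it preserves the order in which blocks are listed. For $\mc{IW}$ this is immediate. For $\mc{INC}$ it holds because $V_j$ lies entirely to the left of $V_{j+1}$, and no closed block of $\sigma$ has elements on both sides of a point of an open block. So \eqref{Eq:Monomial}, applied to $a_{V_1}, \ldots, a_{V_p}$, gives $F(\sigma) = \sum_\tau \zeta(\sigma, \tau) G(\tau)$. Quotients commute with juxtaposition, so $\zeta$ is multiplicative. So is $F$, when the $i$th factor is evaluated on the arguments indexed by $J_i$.
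\end{proof}

\section{Multiplication of free Meixner Wick products}
\label{Sec:Free}

\begin{Notation}
Take arbitrary complex sequences $\omega_1 = 1, \omega_2, \ldots$ and $\kappa_1, \kappa_2, \ldots$. On $\mc{INC}(n)$, let
\[
\wt(\tau) = \prod_{B \text{ open}} \omega_{\abs{B}} \prod_{B \text{ closed}} \kappa_{\abs{B}}.
\]
Then \eqref{Eq:Monomial} defines Wick products $W$ by induction on $n$. Let $O(z)$ be the compositional inverse of the formal series $\sum_p \omega_p z^p$. The \emph{runs} of a set $B \subset [n]$ are its maximal subsets which are intervals and lie in a single $J_i$.
\end{Notation}

\begin{Thm}
\label{Thm:Free}
For these Wick products, \eqref{Eq:Product} holds with $c(\tau) = \prod_{B \in \tau} w(B)$, where $w$ is defined as follows. If $B$ has one run, $w(B)$ is $1$ when $B$ is an open singleton, and $0$ otherwise. If $B$ has $r \geq 2$ runs, of lengths $m_1, \ldots, m_r$, then
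\begin{equation}
\label{Eq:w}
w(B) = \sum_{p_1, \ldots, p_r \geq 1} \theta_{p_1 + \ldots + p_r} \prod_{j=1}^r [z^{m_j}] O(z)^{p_j},
\end{equation}
with $\theta = \omega$ for open $B$ and $\theta = \kappa$ for closed $B$. If $c(\tau) \neq 0$, the runs of each block $B$ of $\tau$ are just the non-empty sets $B \cap J_i$.
\end{Thm}

\begin{proof}
Let $K(z) = \sum_p \kappa_p z^p$. If all blocks of $\sigma$ are intervals, put
\[
\nu(\sigma) = \prod_{B \text{ open}} [z^{\abs{B}}] O(z) \prod_{B \text{ closed}} \bigl( - [z^{\abs{B}}] K(O(z)) \bigr),
\]
and otherwise put $\nu(\sigma) = 0$. We claim that
\begin{equation}
\label{Eq:nu}
\sum_{\sigma \in I} \nu(\sigma) \zeta(\sigma, \tau) = \prod_{B \in \tau} w(B).
\end{equation}
An interval partition $\sigma \in I$ below $\tau$ is specified by an independent choice for each block $B$ of $\tau$. Either the $j$th run of $B$ is cut into $p_j \geq 1$ open intervals, for every $j$; or else $B$ is closed, has one run, and is kept as a closed block of $\sigma$. The summand factors accordingly. Choices of the first kind add up to the right-hand side of \eqref{Eq:w}, also when $r = 1$. For $r = 1$ and open $B$, that sum is $[z^{m_1}] z$. For $r = 1$ and closed $B$ it is $[z^{m_1}] K(O(z))$, which is cancelled by the choice of the second kind. This proves \eqref{Eq:nu}.

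Suppose a block of $\tau$ has a gap between two of its elements in the same $J_i$. The gap is a union of closed blocks. One of these is an interval, and its factor $w$ is zero. In particular, for $k = 1$ the right-hand side of \eqref{Eq:nu} vanishes unless $\tau = \hat{0}$, when it equals $1$. Since $I = \mc{INC}(n)$ for $k = 1$, we conclude that $\nu = \mu(\hat{0}, \cdot)$. Hence \eqref{Eq:nu} computes $c(\tau)$ for every $k$, and the last assertion follows from the observation about gaps.
\end{proof}

The free Meixner Wick products of \cite{Ans} (see also \cite{Sn}) are defined by the recursion
\[
\begin{split}
W(a_1 \otimes \ldots \otimes a_n) X(b)
& = W(a_1 \otimes \ldots \otimes a_n \otimes b) + \alpha \Exp{b} W(a_1 \otimes \ldots \otimes a_n) \\
&\quad + \beta W(a_1 \otimes \ldots \otimes a_n b) + t \Exp{a_n b} W(a_1 \otimes \ldots \otimes a_{n-1}) \\
&\quad + \gamma W(a_1 \otimes \ldots \otimes a_{n-2} \otimes a_{n-1} a_n b),
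\end{split}
\]
where terms involving a missing $a_j$ are omitted. Let $\mc{L}$ be the semicircular functional with mean $0$ and variance $\gamma$. Its monic orthogonal polynomials are given by $\sum_m U_m(x) z^m = (1 - xz + \gamma z^2)^{-1}$. According to Lemma~27, Theorem~28 and Remark~30 of \cite{Ans}, these Wick products satisfy \eqref{Eq:Monomial} with
\begin{equation}
\label{Eq:Meixner}
\omega_p = \mc{L}[(x + \beta)^{p-1}], \qquad \kappa_1 = \alpha, \qquad \kappa_p = t \, \mc{L}[(x + \beta)^{p-2}] \quad (p \geq 2).
\end{equation}

\begin{Cor}
\label{Cor:Meixner}
For the free Meixner Wick products, a block with $r \geq 2$ runs has weight
\[
w(B) =
\begin{cases}
\mc{L}\bigl[ (x + \beta)^{r-1} U_{m_1 - 1}(x) \ldots U_{m_r - 1}(x) \bigr], & B \text{ open}, \\
t \, \mc{L}\bigl[ (x + \beta)^{r-2} U_{m_1 - 1}(x) \ldots U_{m_r - 1}(x) \bigr], & B \text{ closed}.
\end{cases}
\]
Consequently every $c(\tau)$ is a polynomial in $\beta, \gamma, t$ with non-negative integer coefficients.
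\end{Cor}

\begin{proof}
The number $\omega_p$ counts Motzkin paths of length $p - 1$, with weight $\beta$ for flat steps and $\gamma$ for down steps. So $\Omega = \sum_p \omega_p z^p$ satisfies $\Omega = z (1 + \beta \Omega + \gamma \Omega^2)$, and $O(z) = z/(1 + \beta z + \gamma z^2)$. Thus
\[
\sum_{p \geq 1} (x + \beta)^{p-1} O(z)^p = \frac{z}{1 - xz + \gamma z^2} = \sum_{m \geq 1} U_{m-1}(x) z^m.
\]
Now substitute \eqref{Eq:Meixner} into \eqref{Eq:w}. Positivity follows from $x = U_1$, $\mc{L}[U_m] = \delta_{m,0}$, and $U_\ell U_m = \sum_{j=0}^{\min(\ell, m)} \gamma^j U_{\ell + m - 2j}$.
\end{proof}

\begin{Example}
Let $k = 2$, and let $B$ have $\ell \geq 1$ consecutive points in $J_1$ and $m \geq 1$ consecutive points in $J_2$. If $\ell = m$, its weight is $t \gamma^{m-1}$ when it is closed and $\beta \gamma^{m-1}$ when it is open. If $\abs{\ell - m} = 1$ and $B$ is open, its weight is $\gamma^{\min(\ell, m)}$. In all other cases the weight is zero.
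\end{Example}

\begin{Remark}
For $\gamma = 0$ only runs of length one survive, and we recover the scalar-valued semicircular and free Poisson formulas in Section~3 of \cite{Ans}. If $\omega_p = 0$ for all $p \geq 2$, the $W$ are free Appell polynomials, for which see \cite{AnsAppell,EPTZ}. Fock space realizations and generating functions for Wick products of free Meixner type are studied in \cite{BL,AM}.
\end{Remark}

\section{Expansions for $q$-Meixner Wick products}
\label{Sec:q}

\begin{Defn}
\label{Defn:q}
Fix $q, t, u, v \in \mathbb{C}$. For $\mb{b} = b_1 \otimes \ldots \otimes b_p$, let $\mb{b}^{(i)}$ be this tensor with $b_i$ removed, and put
\[
\mathsf{R}(a \otimes \mb{b}) = \sum_{i=1}^p q^{i-1} a b_i \otimes \mb{b}^{(i)}, \qquad
\mathsf{L}(a \otimes \mb{b}) = \sum_{i=1}^p q^{i-1} b_i a \otimes \mb{b}^{(i)}.
\]
The \emph{$q$-Meixner Wick products} are defined by $W(\emptyset) = 1$ and
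\begin{equation}
\label{Eq:Recursion}
X(a) W(\mb{b}) = W\bigl( (1 + v \mathsf{L})(1 + u \mathsf{R})(a \otimes \mb{b}) \bigr) + t \sum_{i=1}^p q^{i-1} \Exp{a b_i} W(\mb{b}^{(i)}).
\end{equation}
\end{Defn}

\begin{Remark}
\label{Remark:Cases}
Our variables are centered. A mean is restored by the automorphism $X(a) \mapsto X(a) - \alpha \Exp{a}$ of $\Gamma(\mc{M})$, which does not change product formulas. With this understood, $u = t = 1$, $v = 0$ gives the $q$-Poisson Wick products, called $q$-Kailath--Segall polynomials in \cite{AnsAppell,Ans}. The choice $u = v = 0$, $t = 1$ gives the $q$-Gaussian ones \cite{EP}. For $q = 1$ we get the mirror image of the five-parameter recursion in Section~3 of \cite{Ans}, with $\set{\beta_1, \beta_2} = \set{u, v}$ and $\gamma = uv$. If $\mc{M}$ is commutative, only $\beta = u + v$ and $\gamma = uv$ matter, and these two numbers are arbitrary.
\end{Remark}

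\begin{Notation}
Call $\tau \in \mc{IW}(n)$ \emph{admissible} if each closed word has length at least two and begins with its smallest letter. Erasing the letters $1, \ldots, x$ breaks the words of $\tau$ into fragments. Mark as closed the fragments which are entire closed words of $\tau$, mark the others as open, and call the result $\tau_{>x}$. For admissible $\tau$, one passes from $\tau_{>x}$ to $\tau_{>x-1}$ by forming one of the words
\begin{equation}
\label{Eq:Moves}
x, \quad xV, \quad V'x, \quad V'xV \quad \text{(open)}, \qquad xV \quad \text{(closed)},
\end{equation}
where $V \neq V'$ are open words of $\tau_{>x}$. The \emph{cost} of this move is the number of open words of $\tau_{>x}$ listed before $V$, plus the number of open words other than $V$ listed before $V'$. An absent $V$ or $V'$ contributes nothing. Let $\rc(\tau)$ be the total cost of the $n$ moves. Let $\asc(\tau)$ and $\des(\tau)$ count the pairs of adjacent letters $xy$ in the words of $\tau$ with $x < y$ and with $x > y$, respectively. Put
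\[
\wt(\tau) = t^{\cl(\tau)} u^{\asc(\tau) - \cl(\tau)} v^{\des(\tau)} q^{\rc(\tau)}
\]
for admissible $\tau$, and $\wt(\tau) = 0$ otherwise. This weight is multiplicative under juxtaposition.

Next, write each word of $\sigma \in \mc{IW}(n)$ as $\ell x r$, where $x$ is its smallest letter. Let $\lft(\sigma)$ and $\rgt(\sigma)$ be the total lengths of the words $\ell$ and of the words $r$. Replace each $\ell x r$ by $x \bar{\ell} r$, where $\bar{\ell}$ is $\ell$ reversed, and concatenate the results in increasing order of $x$. Let $\inv(\sigma)$ be the number of inversions of the permutation so obtained.
\end{Notation}

\begin{Thm}
\label{Thm:q}
The $q$-Meixner Wick products satisfy \eqref{Eq:Monomial} on $\mc{IW}(n)$ with this weight. The M\"obius function $\mu(\hat{0}, \sigma)$ vanishes if some closed word of $\sigma$ ends in its smallest letter, and otherwise
\begin{equation}
\label{Eq:Mobius}
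\mu(\hat{0}, \sigma) = (-1)^{n - \abs{\sigma}} t^{\cl(\sigma)} u^{\rgt(\sigma) - \cl(\sigma)} v^{\lft(\sigma)} q^{\inv(\sigma)}.
\end{equation}
We have the inversion formula $W(a_1 \otimes \ldots \otimes a_n) = \sum_\sigma \mu(\hat{0}, \sigma) F(\sigma)$, and the product formula \eqref{Eq:Product} with
\begin{equation}
\label{Eq:q-c}
c(\tau) = \sum_{\sigma \in I, \ \sigma \leq \tau} \mu(\hat{0}, \sigma) \wt(\tau/\sigma).
\end{equation}
No other coefficients make \eqref{Eq:Product} true for all $\mc{M}$, $\Exp{\cdot}$ and $a_1, \ldots, a_n$.
\end{Thm}

\begin{proof}
Starting from $1$, multiply on the left by $X(a_n), \ldots, X(a_1)$ in turn, using \eqref{Eq:Recursion} each time. The terms coming from $1$, $u \mathsf{R}$, $v \mathsf{L}$, $uv \mathsf{LR}$ and the last sum perform the five moves \eqref{Eq:Moves}. Their coefficients are $1, u, v, uv, t$, times $q$ raised to the cost of the move. Sequences of moves are in bijection with admissible $\tau$, the intermediate stages being the $\tau_{>x}$. Each ascent or descent of $\tau$ is created when its smaller letter is inserted. This proves \eqref{Eq:Monomial}, and Lemma~\ref{Lemma:Setup} gives \eqref{Eq:q-c}.

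Now put
\[
\Psi(a \otimes \mb{b}) = X(a) W(\mb{b}) - t \sum_i q^{i-1} \Exp{a b_i} W(\mb{b}^{(i)}).
\]
The recursion says that $W \circ (1 + v \mathsf{L})(1 + u \mathsf{R}) = \Psi$ on tensors of positive degree. Since $\mathsf{L}$ and $\mathsf{R}$ lower the degree,
\[
W = \sum_{i, j \geq 0} \Psi \circ (- u \mathsf{R})^j (- v \mathsf{L})^i.
\]
Apply this to $a_1 \otimes \ldots \otimes a_n$. The smallest letter first acquires letters on its left, each with a factor $-v$, and then on its right, each with a factor $-u$. Then $\Psi$ either makes the word an argument of $X$, or appends one more letter with a factor $-t$ and closes the word. What remains is the Wick product of the unused letters in increasing order, and we repeat. Every $\sigma$ in which no closed word ends in its smallest letter arises exactly once, and no other $\sigma$ arises. The letters are used in the order of the permutation defining $\inv(\sigma)$, and each contributes one factor of $q$ for every smaller letter not yet used. So $W(a_1 \otimes \ldots \otimes a_n)$ is the combination of the $F(\sigma)$ with the coefficients claimed for $\mu(\hat{0}, \sigma)$.

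By M\"obius inversion it also equals $\sum_\sigma \mu(\hat{0}, \sigma) F(\sigma)$. Take $\mc{M}$ to be the free algebra on $a_1, \ldots, a_n$, so that the numbers $\Exp{a_B}$ can be prescribed arbitrarily. The $F(\sigma)$ are distinct monomials in these numbers and the free variables $X(a_B)$. So the two sets of coefficients agree, which proves \eqref{Eq:Mobius}. In the same example, Wick products of distinct sequences of words are linearly independent, since their leading terms are. This gives the uniqueness of $c$.
\end{proof}

\begin{Remark}
Building words by the moves \eqref{Eq:Moves} is a version of the Fran\c{c}on--Viennot encoding \cite{FV}, and the existence of a $q$-weighted expansion of monomials was pointed out in \cite{Ans}. For expansions in the $q$-Poisson case see \cite{AnsAppell}. Formula \eqref{Eq:Mobius} may be compared with the one-variable model by lists and inversions in \cite{PZ}.
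\end{Remark}

\begin{Notation}
An element of $\mc{IW}(n)$ whose words are increasing is an incomplete partition. Join consecutive elements of each block by an arc. The move which creates the arc $(x, y)$ costs the number of points strictly between $x$ and $y$ which either begin an open block or are joined to a point to the left of $x$. So $\rc$ is the number of \emph{restricted crossings}: the number of pairs of arcs $(x', y')$, $(x, y)$ with $x' < x < y' < y$, plus the number of pairs consisting of an arc and the minimum of an open block strictly under it. We use this description also when closed singletons are present. They contribute nothing.

A \emph{cutting} of $\tau \in \mc{IW}(n)$ divides each word into consecutive pieces so that each piece lies in a single $J_i$, and the first letter of each piece is smaller than all the later letters of the word. We identify a cutting with the set $H$ of the first letters of its pieces. Concatenate all the pieces in increasing order of their first letters, and let $\inv(H)$ be the number of inversions of the result. Let $\tau|_H$ be the incomplete partition of $H$ obtained by deleting the other letters and keeping the marks.
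\end{Notation}

\begin{Cor}
\label{Cor:Poisson}
For the $q$-Poisson Wick products, $c(\tau) = 0$ if $\tau$ has a closed singleton, and otherwise
\begin{equation}
\label{Eq:Poisson}
c(\tau) = \sum_{H \text{ a cutting of } \tau} (-1)^{n - \abs{H}} q^{\inv(H) + \rc(\tau|_H)}.
\end{equation}
If $\tau$ has no closed singletons, and its words are increasing and meet each $J_i$ at most once, then $c(\tau) = q^{\rc(\tau)}$. For all other $\tau$, $c(\tau)$ is divisible by $q(1-q)$ in $\mathbb{Z}[q]$.
\end{Cor}

\begin{proof}
Put $u = t = 1$ and $v = 0$ in \eqref{Eq:q-c}. A term survives only if the words of $\sigma$ begin with their smallest letters, the words of $\tau/\sigma$ are increasing, and neither has a closed singleton. The first two conditions say that the words of $\sigma$ are the pieces of a cutting. The third says that $\tau$ has no closed singletons, and that its uncut closed words are closed in $\sigma$. Thus $\sigma$ is determined by the cutting, and \eqref{Eq:Poisson} follows. If the words are increasing and meet each $J_i$ at most once, the only cutting is $H = [n]$.

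Consider any other $\tau$ which has a cutting and no closed singletons. Each word then visits the intervals $J_i$ in weakly increasing order, and some word has at least two letters in some $J_i$. Let $y$ be the last of these letters in the word. Adding $y$ to $H$, or removing it, is a sign-reversing involution on cuttings. So $c(\tau) = 0$ at $q = 1$.

At $q = 0$ only cuttings with $\inv(H) = \rc(\tau|_H) = 0$ contribute. Suppose one exists. Its pieces are increasing intervals, so the words of $\tau$ are increasing and $\rc(\tau) = \rc(\tau|_H) = 0$. That is, $\tau \in \mc{INC}(n)$. Take a shortest arc of $\tau$ whose ends lie in a common $J_i$. A point under it would belong to a closed block under it, and that block would have a shorter arc. So the arc has the form $(y-1, y)$. Adding or removing $y$ is a sign-reversing involution on the contributing cuttings, and $c(\tau) = 0$ at $q = 0$.
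\end{proof}

\begin{Example}
Consider the scalar term in the expansion of $W(a_0) W(a_1 \otimes a_2 \otimes a_3) W(a_4)$, which comes from the $\tau$ with only closed words. For $\tau = \set{02, 134}$ and $\tau = \set{024, 13}$, the cuttings are $\set{0,1,2,3,4}$ and $\set{0,1,2,4}$, and \eqref{Eq:Poisson} gives $q - q^2$ and $q^2 - q$, respectively. For the remaining $\tau$ the terms cancel in pairs. The scalar term is therefore
\[
(q - q^2) \bigl( \Exp{a_0 a_2} \Exp{a_1 a_3 a_4} - \Exp{a_0 a_2 a_4} \Exp{a_1 a_3} \bigr),
\]
in agreement with the counterexample in Section~5 of \cite{Ans}.
\end{Example}

\section{Permanents}
\label{Sec:Permanents}

In this section $k = 2$, and $c(\tau)$ is the $q$-Poisson coefficient \eqref{Eq:Poisson}. Write $(q;q)_d = (1-q) \ldots (1 - q^d)$. A \emph{line} of a matrix is a row or a column.

\begin{Thm}
\label{Thm:Permanent}
Let $A$ be an $m \times m$ zero-one matrix with line sums $d_1, \ldots, d_{2m} \geq 1$. In time polynomial in $m$, one can construct $s(1)$, $s(2)$, an incomplete partition $\tau$, an integer $N$ and a sign such that
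\[
c(\tau) = \pm q^N \per(A) \prod_{i=1}^{2m} (1 - q) (q;q)_{d_i - 1}.
\]
Each block of $\tau$ has at most two points in $J_1$ and at most one in $J_2$.
\end{Thm}

\begin{proof}
We use the following kinds of blocks, where $l, r, x \in J_1$, $l < r$, and $y \in J_2$.
\begin{itemize}
\item
A \emph{wire} is a closed block $\set{l, r}$, and a \emph{guard} is a closed block $\set{l, r, y}$. Both are called \emph{chords}, with \emph{ends} $l, r$.
\item
A \emph{pad} is an open block $\set{x}$ (type 1), a closed block $\set{x, y}$ (type 2), or an open block $\set{x, y}$ (type 3).
\end{itemize}
In $J_2$, the points of the pads will precede those of the guards. For chords, the words ``crossing'', ``nested'' and ``under'' refer to the arcs $(l, r)$. No two guards will cross.

\emph{The exponent is quadratic.}
A cutting is obtained from $[n]$ by removing the right ends of an arbitrary set $C$ of chords. Its permutation is obtained by moving each of these right ends to the position just after the corresponding left end. Thus
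\[
c(\tau) = \sum_C (-1)^{\abs{C}} q^{E(C)},
\]
where $E(C)$ is the exponent in \eqref{Eq:Poisson}. Every inversion and every restricted crossing involves two distinct blocks. The number $E_{B,B'}$ of those involving $B$ and $B'$ depends only on the marks and the relative position of these two blocks, and on which of them lie in $C$. Hence
\[
E(C) = E(\emptyset) + \sum_{B \in C} h(B) + \sum_{\set{B, B'} \subset C} h(B, B'),
\]
where $h(B) = E(\set{B}) - E(\emptyset)$ is a sum of contributions from the other blocks.

If $B'$ has no point under the chord $B$, then $E_{B,B'}$ does not depend on whether $B \in C$. So $h(B, B') = 0$ for chords which do not cross. For chords $B, B'$ with ends $l < l' < r < r'$, direct counting gives the following values of $E_{B,B'}$, according to $C \cap \set{B, B'}$.
\[
\begin{array}{cc|cccc|c}
B & B' & \emptyset & \set{B} & \set{B'} & \set{B, B'} & h(B, B') \\
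\hline
\text{wire} & \text{wire} & 1 & 1 & 1 & 1 & 0 \\
\text{guard} & \text{wire} & 2 & 1 & 1 & 1 & 1 \\
\text{wire} & \text{guard} & 1 & 1 & 2 & 1 & -1
\end{array}
\]

For a wire $B$, the number $h(B)$ is the number of points under it, minus the number of restricted crossings of $\tau$ involving its arc. So a pad under a wire contributes $0$, $0$ or $-1$ to $h(B)$, for types 1, 2 and 3. Putting a guard $B$ into $C$ replaces the arcs $(l, r)$, $(r, y)$ by $(l, y)$. A pad of type 1 under $B$ then gains an inversion and keeps its one restricted crossing, so it contributes $1$ to $h(B)$. A pad of type 2 under $B$ gains an inversion and loses two crossings, so it contributes $-1$. A pad contributes nothing to a chord which it is not under.

\emph{Construction.}
Divide $J_1$ into consecutive zones, one for each line of $A$, with the rows first. For each entry $1$ of $A$, draw a wire from the zone of its row to the zone of its column. Order the right ends within each column zone arbitrarily, and then order the left ends so that the wires of each row are nested. In a zone with $d$ wire ends, add $d$ nested guards, each having all of these wire ends under it. Label these guards by $j \in \set{0, 2, 3, \ldots, d}$. A guard crosses exactly the wires which have an end in its zone.

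At this stage, a wire $B$ in a row with sum $d$ has
\[
h(B) = 2 \, \#\set{\text{wires nested in } B} + \#\set{\text{guards nested in } B} - d.
\]
So if $B, B'$ are consecutive wires of one row, with $B'$ nested in $B$, then $h(B) \geq h(B')$. For each such pair, insert $h(B) - h(B')$ pads of type 3 between the two left ends. This cancels the difference for that pair, and changes the difference for no other such pair. Now $h$ is constant on the wires of each row.

Next, go through the guards of each zone from the innermost outwards. Immediately after the left end of the guard labeled $j$, insert pads of type 1 or 2 until its value of $h$ is $-j$ in a row zone, or $j$ in a column zone. These pads do not affect the wires, the guards already treated, or the guards of other zones. Before this step the number of points, and therefore each $\abs{h(B)}$, is polynomial in $m$. The number of pads inserted for a guard is at most the sum of the absolute values of the corrections originally required by it and by the next guard inside it. So the construction takes polynomial time.

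\emph{Summation.}
Fix the set of wires in $C$, and sum over the guards. The sum factors, since $h(B, B') = 0$ for two guards. If $e$ of the chosen wires have an end in a given zone, the guard labeled $j$ in that zone gives the factor $1 - q^{e-j}$ for a row, and $1 - q^{j-e}$ for a column. Since $0 \leq e \leq d$, the product vanishes unless $e = 1$ in every zone. Exactly $\per(A)$ sets of wires satisfy this condition. Each of them has $m$ elements, and $\sum h(B)$ is the same for all of them, because $h$ is constant on rows. Finally, for $e = 1$ the product of the factors in a zone is $(1-q)(q;q)_{d-1}$, up to an explicit sign and power of $q$.
\end{proof}

\begin{Cor}
\label{Cor:Hard}
Fix a rational number $q \notin \set{0, 1, -1}$. Computing the coefficients in the product of two $q$-Poisson Wick products is $\#P$-hard under polynomial-time Turing reductions. This remains true for the product formula over commutative algebras $\mc{M}$.
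\end{Cor}

\begin{proof}
Valiant \cite{Val} proved that computing permanents of zero-one matrices is $\#P$-hard, and the factor multiplying $\per(A)$ in Theorem~\ref{Thm:Permanent} is non-zero and computable in polynomial time. Over commutative algebras the terms are indexed by incomplete partitions, and the coefficient of a partition is the sum of $c$ over all orderings of its blocks. For the partitions in the theorem, only the increasing ordering has a cutting.
\end{proof}

\begin{Remark}
The coefficients are unique by Theorem~\ref{Thm:q}. So unless permanents can be computed in polynomial time, the formula of \cite{AnsAppell} cannot be repaired by giving each partition an efficiently computable weight, such as $q$ raised to a crossing number. For $q = 0$ and $q = 1$, every coefficient is $0$ or $1$ by Corollary~\ref{Cor:Poisson}. Our argument does not decide the complexity at $q = -1$.
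\end{Remark}

\section{Linearization of Al-Salam--Chihara polynomials}
\label{Sec:ASC}

Take $\mc{M} = \mathbb{C}$ and $\Exp{1} = 1$ in Definition~\ref{Defn:q}. Put $x = X(1)$, $P_n = W(1^{\otimes n})$, $\beta = u + v$, $\gamma = uv$, $[j]_q = 1 + q + \ldots + q^{j-1}$, and $t_j = t + \gamma [j]_q$. Then
\begin{equation}
\label{Eq:Three-term}
x P_n = P_{n+1} + \beta [n]_q P_n + [n]_q t_{n-1} P_{n-1}.
\end{equation}
Up to an affine change of variable, these are the Al-Salam--Chihara polynomials and their limiting cases. Define operators on $\mathbb{C}[x]$ by $Y P_m = P_{m+1}$ and $D P_m = [m]_q P_{m-1}$, and let
\[
Q(z) = (1 + uz)(1 + vz), \qquad Q_e(z) = Q(z) Q(qz) \ldots Q(q^{e-1} z).
\]
A closed linearization formula for two factors is known \cite[Theorem~1]{KaSZ}. We need an operator version, suitable for iteration.

\begin{Prop}
\label{Prop:Normal}
The operator of multiplication by $P_n$ equals
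\[
\sum_{e=0}^n \binom{n}{e}_q t_e t_{e+1} \ldots t_{n-1} \, Y^e Q_e(D) D^{n-e}.
\]
\end{Prop}

\begin{proof}
The identity is polynomial in $q$, so we may assume $0 < q < 1$. By \eqref{Eq:Three-term}, multiplication by $x$ is the operator $Z = Y Q(D) + t D$. Since $DY = qYD + 1$, for any polynomial $f$ we have
\[
f(D) Y = Y f(qD) + (\partial_q f)(D), \qquad \partial_q f(z) = \frac{f(z) - f(qz)}{(1-q) z}.
\]
Using $Q_e(qz) Q(z) = Q_{e+1}(z) = Q_e(z) Q(q^e z)$, we find
\[
\begin{split}
Q(z) \, \partial_q \bigl( Q_e(z) z^\ell \bigr)
& = Q_e(z) z^{\ell - 1} \frac{Q(z) - q^\ell Q(q^e z)}{1-q} \\
& = Q_e(z) z^{\ell-1} \bigl( [\ell]_q + \beta [e + \ell]_q z + \gamma [2e + \ell]_q z^2 \bigr).
\end{split}
\]
So the operators $T_{e,\ell} = Y^e Q_e(D) D^\ell$ satisfy
\[
T_{e,\ell} Z = q^\ell T_{e+1,\ell} + t_{2e+\ell} T_{e,\ell+1} + \beta [e+\ell]_q T_{e,\ell} + [\ell]_q T_{e,\ell-1}.
\]
Put $A_{e,\ell} = \binom{e+\ell}{e}_q t_e \ldots t_{e+\ell-1}$ and $S_n = \sum_{e + \ell = n} A_{e,\ell} T_{e,\ell}$. In $S_n Z$, the third terms add up to $\beta [n]_q S_n$. The fourth terms add up to $[n]_q t_{n-1} S_{n-1}$, because $[\ell]_q A_{e,\ell} = [n]_q t_{n-1} A_{e,\ell-1}$. For $e + \ell = n+1$ with $e, \ell \geq 1$, the first two terms give $T_{e,\ell}$ the coefficient
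\[
q^\ell A_{e-1,\ell} + t_{n+e} A_{e,\ell-1}
= \frac{[n]_q!}{[e]_q! [\ell]_q!} \, t_e \ldots t_{n-1} \bigl( q^\ell [e]_q t_{e-1} + [\ell]_q t_{n+e} \bigr).
\]
Since $t_{e-1} = t_n - \gamma q^{e-1} [\ell]_q$ and $t_{n+e} = t_n + \gamma q^n [e]_q$, the last factor is $[n+1]_q t_n$, and the coefficient is $A_{e,\ell}$. The same is immediate if $e = 0$ or $\ell = 0$. Thus
\[
S_n Z = S_{n+1} + \beta [n]_q S_n + [n]_q t_{n-1} S_{n-1}, \qquad S_0 = 1,
\]
and so $S_n = P_n(Z)$.
\end{proof}

\begin{Notation}
As in \cite{Ans}, an \emph{incomplete derangement} is an injection $f$ from a subset of $[n]$ into $[n]$ such that $y$ and $f(y)$ never lie in the same $J_i$. Denote their set by $\mc{ID}(s(1), \ldots, s(k))$. The graph with edges $y \to f(y)$ consists of $\cyc(f)$ cycles and $\pa(f)$ paths, where isolated points count as paths. Let $\exc(f)$ and $\drp(f)$ be the numbers of $y$ with $f(y) > y$ and with $f(y) < y$.

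Fix $i$. The \emph{old paths} are the path components of the graph restricted to $J_{i+1} \cup \ldots \cup J_k$, ordered by their smallest points. In the graph restricted to $J_i \cup \ldots \cup J_k$, every component which meets $J_i$ alternates between points of $J_i$ and old paths. From this graph we record the following data.
\begin{itemize}
\item
The set $E \subset J_i$ of those points which are the last point of $J_i$ on a path component.
\item
The set $E^+ \subset E$ of points followed by an old path, and the set $E^- \subset E$ of points whose component begins with an old path.
\item
The injection $g : J_i \setminus E \rightarrow J_i$ which sends a point to the next point of $J_i$ along its component.
\item
A listing $\lambda$ of all the old paths. First come those which follow the points of $(J_i \setminus E) \cup E^+$, and then those which begin the components of the points of $E^-$, each group in decreasing order of these points. The unused old paths come last, in increasing order.
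\end{itemize}
For $S \subset J_i$, let $b(S)$ be the number of pairs $y < y'$ with $y \in S$ and $y' \in E$. Rank the points of $J_i$ by $0, \ldots, s(i) - 1$, taking first $E$ and then $J_i \setminus E$, each in increasing order. For $y \in J_i \setminus E$, let $\hat{g}(y)$ be the first of $g(y), g^2(y), \ldots$ whose rank is at most that of $y$. Let $\sor(g)$ be the sum of the ranks of $\hat{g}(y)$ over all $y$ with $\hat{g}(y) \neq y$; this is a variant of the sorting index \cite{Pet}. Put
\[
\st_i(f) = b(J_i \setminus E) + b(E^+) + b(E^-) + \sor(g) + \inv(\lambda), \qquad \st(f) = \sum_{i=1}^k \st_i(f).
\]
\end{Notation}

\begin{Thm}
\label{Thm:ASC}
For all $q, t, u, v$,
\[
\prod_{i=1}^k P_{s(i)} = \sum_{f \in \mc{ID}(s(1), \ldots, s(k))} t^{\cyc(f)} u^{\exc(f) - \cyc(f)} v^{\drp(f) - \cyc(f)} q^{\st(f)} P_{\pa(f)}.
\]
\end{Thm}

\begin{proof}
We use induction on $k$, starting with the empty product. Fix the restriction of the graph to $J_2 \cup \ldots \cup J_k$. It determines $\st_i$ for $i \geq 2$. Suppose it has $m$ paths, and put $s = s(1)$. It suffices to show that the sum of $P_{\pa(f)}$ over its extensions $f$, each taken with the additional weight it acquires, is $P_s P_m$.

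The extensions correspond bijectively to arbitrary choices of a subset $E \subset J_1$, say of size $e$; two subsets $E^\pm \subset E$; an injection $g : J_1 \setminus E \rightarrow J_1$; and a sequence of $p = s - e + \abs{E^+} + \abs{E^-}$ distinct old paths. Indeed, the graph of $g$ consists of cycles and of $e$ paths ending at the points of $E$. We recover $f$ by inserting an old path into each edge of $g$, after each point of $E^+$, and at the start of each path of $g$ which ends in $E^-$. Then $\pa(f) = m - p + e$, and the additional weight is
\[
t^{\cyc(g)} \gamma^{s - e - \cyc(g)} u^{\abs{E^+}} v^{\abs{E^-}} q^{\st_1(f)}.
\]

We sum over the four choices in turn. The sum of $q^{\inv(\lambda)}$ over the sequences of old paths is $[m]_q [m-1]_q \ldots [m-p+1]_q$, or zero if $p > m$. Together with $P_{\pa(f)}$, this gives $Y^e D^p P_m$. Next, $b(\set{y})$ takes each of the values $0, \ldots, e-1$ once as $y$ runs over $E$, so
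\[
\sum_{E^+, E^-} q^{b(E^+) + b(E^-)} (uD)^{\abs{E^+}} (vD)^{\abs{E^-}} = Q_e(D).
\]
The graph of $g$ is built in a unique way from the isolated points of $E$ by inserting the points of rank $j = e, \ldots, s-1$ in turn. The point $y$ of rank $j$ either forms a new cycle, in which case $\hat{g}(y) = y$, or is placed immediately before one of the $j$ earlier points, which is then $\hat{g}(y)$. Hence
\[
\sum_g t^{\cyc(g)} \gamma^{s - e - \cyc(g)} q^{\sor(g)} = \prod_{j=e}^{s-1} (t + \gamma [j]_q).
\]
Finally, the sum of $q^{b(J_1 \setminus E)}$ over the sets $E$ of size $e$ is $\binom{s}{e}_q$. By Proposition~\ref{Prop:Normal}, the total is $P_s P_m$.
\end{proof}

\begin{Cor}
Let $L_n^{(\alpha)}$ be the monic $(q,y)$-Laguerre polynomials of \cite{PZ}, defined by
\[
x L_n^{(\alpha)} = L_{n+1}^{(\alpha)} + \bigl( y [n + \alpha + 1]_q + [n]_q \bigr) L_n^{(\alpha)} + y [n]_q [n + \alpha]_q L_{n-1}^{(\alpha)}
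\]
for an integer $\alpha \geq 0$, and let $\varphi$ be their moment functional. Then
\[
\varphi \Bigl[ \prod_{i=1}^k L_{s(i)}^{(\alpha)} \Bigr]
= \sum_f y^{\exc(f)} [\alpha + 1]_q^{\cyc(f)} q^{(\alpha + 1)(\exc(f) - \cyc(f)) + \st(f)},
\]
where $f$ runs over the permutations of $[n]$ in $\mc{ID}(s(1), \ldots, s(k))$.
\end{Cor}

\begin{proof}
For $u = y q^{\alpha+1}$, $v = 1$ and $t = y [\alpha+1]_q$, equation \eqref{Eq:Three-term} gives $L_n^{(\alpha)}(x) = P_n(x - t)$. The functional $\varphi$ picks out the terms with $\pa(f) = 0$ in Theorem~\ref{Thm:ASC}.
\end{proof}

\begin{Remark}
For $q = y = 1$, the corollary is the formula of Foata and Zeilberger \cite{FZ}. For $\alpha = 0$, Kasraoui, Stanton and Zeng \cite{KaSZ} express the same quantity using $\exc$ and the crossing number of a permutation. So on generalized derangements, $\exc - \cyc + \st$ and the crossing number have the same joint distribution with $\exc$. For $v = 0$, only the terms with $E^- = \emptyset$ and $g$ the identity at every stage survive in Theorem~\ref{Thm:ASC}. They correspond to the inhomogeneous incomplete partitions without closed singletons, and $\st$ becomes $\rc$. This recovers the $q$-Charlier formula of \cite{AnsAppell,KiSZ}, and shows that the correction terms in Corollary~\ref{Cor:Poisson} add up to zero when $\mc{M} = \mathbb{C}$.
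\end{Remark}

\end{document}
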